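# On the dispersive estimates for elastic waves in anisotropic media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elastic waves in a homogeneous anisotropic solid obey a $3\times3$ hyperbolic system whose dispersion surfaces may be both degenerate and singular. We prove an $L^1\to L^\infty$ estimate with $O(|t|^{-1/3})$ decay in *every* medium, and we construct a positive definite stiffness tensor for which this rate is attained. Outside an algebraic hypersurface of stiffness tensors, the decay improves to $O(|t|^{-3/4})$, which is again optimal. The latter is also the exact rate in nearly isotropic cubic crystals (Theorem 2.2). Strichartz estimates and small data scattering for a quasilinear model follow. Conical points are treated by the blow-up argument that Hong, Tadano and Yang used at the Dirac points of graphene.

## 1. Introduction

The elastic wave equation is the basic model for sound in a solid. It describes body waves in seismology and long-wavelength phonons in solid state physics. In an isotropic material it decouples into scalar wave equations, and solutions decay like $|t|^{-1}$.

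A crystal differs in two respects. First, its dispersion surfaces may have points of zero curvature, so that energy concentrates on caustics. This is observed as phonon focusing [9]. Second, two of the surfaces usually touch along certain directions, the acoustic axes. The contact is typically conical, like that of the energy bands of graphene. We refer to Duff [7] for the classical theory of the fundamental solution.

### 1.1. The system of crystal acoustics

A stiffness tensor is a quadratic form $C$ on real symmetric $3\times3$ matrices, so $C\in\mathbb R^{21}$. We also write $C(\cdot,\cdot)$ for its bilinear form. With $p\odot\xi=\frac12(p\otimes\xi+\xi\otimes p)$, the Christoffel matrix $\Gamma(\xi)$ is the symmetric matrix given by
$$p\cdot\Gamma(\xi)p=C(p\odot\xi).$$
We call $C$ a *medium* if $\Gamma(\xi)>0$ for all $\xi\ne0$. This includes every positive definite $C$. At unit density, the displacement $u:\mathbb R\times\mathbb R^3\to\mathbb R^3$ solves
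$$\partial_t^2u+\Gamma(D)u=0,\qquad D=-i\nabla,$$
and hence
$$\boxed{\ u(t)=\cos(t\Omega(D))u_0+\sin(t\Omega(D))\Omega(D)^{-1}u_1,\qquad \Omega=\Gamma^{1/2}.\ }\tag{1.1}$$

The matrix $\Omega$ is analytic away from the origin, but its eigenvalues $\omega_1\le\omega_2\le\omega_3$ are in general only Lipschitz. An *acoustic axis* is a direction $\xi$ with a multiple eigenvalue. It is *conical* if the eigenspace $V$ is a plane and there is no $\tau\in\xi^\perp\setminus\{0\}$ for which the compression of $\tau\cdot\nabla\Gamma(\xi)$ to $V$ is scalar.

For a cubic crystal, normalized by $c_{44}=1$,
$$\Gamma(\xi)=|\xi|^2I+b\,\xi\otimes\xi+d\operatorname{diag}(\xi_1^2,\xi_2^2,\xi_3^2),\tag{1.2}$$
where $b=c_{12}+1$ and $d=c_{11}-c_{12}-2$. The isotropic case is $d=0$.

## 2. Main results

We ask how fast elastic waves must disperse in an arbitrary medium, and how fast they disperse in a typical one.

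For strictly hyperbolic equations of order $m$ without convexity, Sugimoto [20] obtained the rate $|t|^{-1/\gamma}$, where $\gamma\le m$ is an order of contact. That theory excludes acoustic axes. The study of singular dispersion surfaces goes back to Liess [15], who proved $|t|^{-1/2}$ decay in crystal optics; see [1, 14, 18] for recent work on anisotropic waves. In elasticity, decay is known in hexagonal media by work of Stoth (see [17]). Liess [16] treated nearly isotropic cubic crystals, and later, with Melotti, nearby tetragonal ones. As far as we know, the best bound for those cubic crystals is $|t|^{-1/2-1/\nu}$ with an unspecified integer $\nu$, and the optimal rates for arbitrary and for generic media have not been determined.

Our starting point is the work of Hong, Tadano and Yang [10] on the honeycomb lattice. They locate the degenerate frequencies through an algebraic factorization. They then blow up the conical point and show that the terms beyond the cone produce additional decay. We carry out both steps for elasticity.

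### 2.1. Characterization of degenerate frequencies

Let $F$ have a critical point at $0$, and suppose that $\partial_y^2F(0)$ is invertible in some coordinates $(x,y)\in\mathbb R\times\mathbb R^{n-1}$. Solving $\partial_yF=0$ for $y$ gives the *reduced function* $G(x)=F(x,y(x))$. The point is of *type $A_k$* if the first nonvanishing derivative of $G$ at $0$ has order $k+1$. Equivalently, $F=F(0)\pm x^{k+1}+Q(y)$ in suitable coordinates, with $Q$ a nondegenerate quadratic form.

The type is preserved by changes of coordinates and by adding a nondegenerate quadratic form in new variables. If $F(0)=0$, it is also preserved under multiplication by a nonvanishing function [2].

For a velocity $v\in\mathbb R^3$, define the biquadratic form
$$\boxed{\ H_v(p,\xi)=C(p\odot\xi)-|p|^2(v\cdot\xi)^2.\ }$$
A *singular point* of $H_v$ is a point of $\mathbb{RP}^2\times\mathbb{RP}^2$ where $H_v$ and its gradient vanish. Its type is read in any affine chart. We will see that these points describe the stationary frequencies of (1.1), including those on conical axes.

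**Theorem 2.1** (Characterization of degenerate frequencies).

*(i) There is an algebraic hypersurface $\mathcal Z\subset\mathbb R^{21}$ with the following property. In every medium $C\notin\mathcal Z$, all acoustic axes are conical, and for every $v$ all singular points of $H_v$ are of type $A_1$, $A_2$ or $A_3$.*

*(ii) For small $\mu>0$ there is a positive definite tensor $C_\mu$ such that*
$$\det\big(\Gamma(\xi)-\xi_3^2I\big)=4\big(\xi_1^2+\xi_2^2-\mu^2\xi_3^2\big)^3,\tag{2.1}$$
*and $1$ is a simple eigenvalue of $\Gamma(0,\mu,1)$.*

### 2.2. Dispersion and Strichartz estimates

Let $P_1$ be a Littlewood–Paley projection whose symbol equals one near the unit sphere, and set
$$\mathcal D_C(t)=\|e^{it\Omega(D)}P_1\|_{L^1\to L^\infty}.$$

**Theorem 2.2** (Sharp dispersion estimates).

*(i) In every medium, $\mathcal D_C(t)\lesssim\langle t\rangle^{-1/3}$. For $C=C_\mu$, we have $\mathcal D_C(t)\sim|t|^{-1/3}$ for large $|t|$.*

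*(ii) In every medium $C\notin\mathcal Z$, $\mathcal D_C(t)\lesssim\langle t\rangle^{-3/4}$. On a nonempty open set of positive definite tensors, $\mathcal D_C(t)\sim|t|^{-3/4}$ for large $|t|$.*

*(iii) Let $b>-1$ and $b\neq0$. If $d\ne0$ is sufficiently small, then the cubic crystal (1.2) satisfies $\mathcal D_C(t)\sim|t|^{-3/4}$ for large $|t|$.*

*Remark 2.3.* (i) Elastic waves in three dimensions can therefore decay more slowly than scalar waves in two.

(ii) Parts (ii) and (iii) use the blow-up argument of [10]. In part (i) the singularities are arbitrary, and we use instead the stationary set method of Basu, Guo, Zhang and Zorin-Kranich [3], together with a geometric area bound (Lemma 7.1).

(iii) We do not compute $\mathcal Z$, and it contains all cubic media. For cubic crystals far from isotropy we obtain only the bound in part (i).

Scaling, Littlewood–Paley theory and the Keel–Tao theorem [12] give the following.

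**Corollary 2.4** (Strichartz estimates). *Let $\sigma=\frac13$ in an arbitrary medium, and $\sigma=\frac34$ in the media of Theorem 2.2 (ii) and (iii). Then*
$$\|e^{it\Omega(D)}f\|_{L^\infty}\lesssim|t|^{-\sigma}\|f\|_{\dot B^{3-\sigma}_{1,1}},\qquad \|e^{it\Omega(D)}f\|_{L^q_tL^r_x}\lesssim\|f\|_{\dot H^{\frac32-\frac3r-\frac1q}},$$
*whenever $2\le r<\infty$ and $0\le\frac1q\le\sigma(\frac12-\frac1r)$.*

### 2.3. Nonlinear application

Let $W$ be a smooth function on $3\times3$ matrices with $W(F)=O(|F|^4)$, and consider the cubic quasilinear model
$$\partial_t^2u+\Gamma(D)u=\operatorname{div}W'(\nabla u).\tag{2.2}$$
We write $U=(\partial_tu,\nabla u)$, and $S(t)$ for the linear flow acting on $U$.

**Theorem 2.5** (Small data scattering). *Let $C$ be as in Theorem 2.2 (ii) or (iii). If $\epsilon=\|U(0)\|_{H^{54}}+\|U(0)\|_{W^{5,1}}$ is small enough, then (2.2) has a unique global solution with $U\in C(\mathbb R;H^{54})$. It satisfies $\|U(t)\|_{W^{1,\infty}}\lesssim\epsilon\langle t\rangle^{-1/2}$, and $S(-t)U(t)$ converges in $H^6$ as $t\to\pm\infty$.*

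### 2.4. Notations

We write $\langle t\rangle=1+|t|$, $n_\theta=(\cos\theta,\sin\theta)$ and $n_\theta^\perp=\partial_\theta n_\theta$. Implicit constants may depend on the medium and on finitely many derivatives of the amplitudes. They never depend on time or position.

### 2.5. Organization of the paper

Section 3 proves Theorem 2.1. Section 4 reduces Theorem 2.2 to oscillatory integrals and treats simple eigenvalues. Sections 5, 6 and 7 deal with conical axes, cubic crystals and arbitrary media, respectively. Theorem 2.5 is proved in Section 8. The Appendix states the oscillatory integral estimates that we quote.

## 3. Characterization of degenerate frequencies: Proof of Theorem 2.1

The media violating (i) form a semi-algebraic set, since the conditions involve only jets of order at most four. It suffices to show that this set has dimension at most 20. We repeatedly use that a $j$-parameter semi-algebraic family of sets of dimension at most $l$ has a union of dimension at most $j+l$ [4].

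### 3.1. Acoustic axes

Identify $p\odot\xi$ with a product of two linear forms. For $\xi\ne0$ the map $p\mapsto p\odot\xi$ is injective, so $C\mapsto\Gamma(\xi)$ is onto the symmetric matrices. A triple eigenvalue at a given $\xi$ therefore imposes five linear conditions, and such media have dimension at most $2+16$.

A double eigenvalue with a given eigenplane $V$ imposes four conditions. Pairs $(\xi,V)$ with $\xi\in V$ depend on three parameters, so they contribute dimension at most $3+17$.

Now let $\xi\notin V$, and let $\tau\perp\xi$ be a unit vector. Take an orthonormal basis $f_1,f_2,f_3$ with $f_1,f_2\in V$. The five matrices
$$f_1\odot\xi,\quad f_2\odot\xi,\quad f_3\odot\xi,\quad f_1\odot\tau,\quad f_2\odot\tau$$
are independent. Indeed, if $p\odot\xi=p'\odot\tau$ with $p'\in V$, then unique factorization gives $p'\parallel\xi$, so $p'=0$.

The compression of $\tau\cdot\nabla\Gamma(\xi)$ to $V$ is scalar exactly when
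$$C(f_1\odot\xi,f_1\odot\tau)=C(f_2\odot\xi,f_2\odot\tau),\qquad C(f_1\odot\xi,f_2\odot\tau)=-C(f_2\odot\xi,f_1\odot\tau).$$
Together with the previous four, these are six independent conditions. The triple $(\xi,\tau,V)$ has five parameters, so the remaining media with a non-conical axis have dimension at most $5+15$.

### 3.2. Singular points with $p\parallel\xi$

Let $p=\xi$ be a unit vector. At a singular point, $\Gamma(\xi)\xi=\lambda\xi$ and $v\otimes v=\lambda\,\xi\otimes\xi$, where $\lambda=C(\xi\odot\xi)$. For fixed $\xi$, this confines $C$ to a linear space of dimension 19, on which the Hessian determinant of $H_v$ is a polynomial.

This polynomial is not zero. For (1.2) with $b=1$ and $d=0$, in the chart $p=(y,1)$, $\xi=(\eta,1)$, the quadratic part of $H_v$ is the nondegenerate form $|\eta|^2+2y\cdot\eta-|y|^2$. Hence, outside a set of dimension at most $2+18$, all these singular points are of type $A_1$.

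### 3.3. Singular points with $p\nparallel\xi$

Fix $v$ and two distinct directions $p^0,\xi^0$. These are seven parameters. We show that the tensors for which $(p^0,\xi^0)$ is a singular point not of type $A_1,A_2,A_3$ have dimension at most 13.

Complete $p^0,\xi^0$ to a basis by a vector $f$, and use the chart
$$p=p^0+z_1\xi^0+z_3f,\qquad \xi=\xi^0+z_2p^0+z_4f.$$
The six components of $p\odot\xi$ are
$$s_0=1+z_1z_2,\quad s_1=z_1,\quad s_2=z_2,\quad s_3=z_3+z_1z_4,\quad s_4=z_4+z_2z_3,\quad s_5=z_3z_4.$$
We expand $C$ in the following basis of quadratic forms in $s$:

- the 15 products $s_is_j$ with $0\le i\le j\le4$, whose 2-jets at $z=0$ form a basis of all 2-jets;
- the four products $s_is_5=z_iz_3z_4+O(|z|^4)$ with $1\le i\le4$, and $s_3s_4-s_0s_5=z_1z_4^2+z_2z_3^2$;
- the square $s_5^2=z_3^2z_4^2$.

Call the coefficients $(\alpha,\beta,\gamma)\in\mathbb R^{15}\times\mathbb R^5\times\mathbb R$. The 2-jet of $H_v$ is a bijective affine function of $\alpha$. Thus the tensors with a singular point at $z=0$ are parametrized by $(\mathcal H,\beta,\gamma)$, where the Hessian $\mathcal H$ is an arbitrary symmetric $4\times4$ matrix.

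Matrices of corank at least two have dimension 7, and so contribute $7+5+1=13$.

Suppose now that $\ker\mathcal H=\mathbb Rk$. For given $[k]\in\mathbb{RP}^3$, such matrices have dimension 6. We must count the tensors whose reduced function has $G'''(0)=G''''(0)=0$. Here $G'''(0)=\partial_k^3H_v(0)$, while $G''''(0)-\partial_k^4H_v(0)$ depends only on the 3-jet.

*Case 1: $k_3k_4\neq0$.* The first equation is a nontrivial affine condition on $\beta$, and the second determines $\gamma$. The dimension is at most $(3+6)+4+0$.

*Case 2: $k_3k_4=0$ and $k_1k_4^2+k_2k_3^2\ne0$.* The first equation is still nontrivial in $\beta$. The dimension is at most $(2+6)+4+1$.

*Case 3: both expressions vanish.* Then $[k]$ lies on one of three projective lines. The dimension is at most $(1+6)+5+1$.

Each total is 13, which proves (i).

### 3.4. The extremal medium

For a symmetric matrix $\varepsilon$, put $T=\varepsilon_{11}+\varepsilon_{22}$. With $m=(\mu,0,1)$, define
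$$C_\mu(\varepsilon)=4\varepsilon_{13}^2+4\varepsilon_{23}^2-2T\varepsilon_{33}+(1-\mu^2)\varepsilon_{33}^2+4(T+2\mu\varepsilon_{13})^2-4\,m\cdot(\operatorname{cof}\varepsilon)m.$$
Since
$$C_0(\varepsilon)=4(\varepsilon_{12}^2+\varepsilon_{13}^2+\varepsilon_{23}^2)+(\varepsilon_{11}-\varepsilon_{22})^2+(\varepsilon_{33}-T)^2+2T^2,$$
the form $C_\mu$ is positive definite for small $\mu$.

Let $q=\xi_1^2+\xi_2^2-\mu^2\xi_3^2$. The identity $\operatorname{cof}(p\odot\xi)=-\frac14(p\times\xi)\otimes(p\times\xi)$ gives
$$C_\mu(p\odot\xi)-|p|^2\xi_3^2=4\big(p_1\xi_1+p_2\xi_2+\mu(p_1\xi_3+p_3\xi_1)\big)^2+\big(m\cdot(p\times\xi)\big)^2+q\,p_3^2.$$
In matrix form,
$$\Gamma(\xi)-\xi_3^2I=B^{\mathrm T}\operatorname{diag}(4,1,q)B,\qquad B=\begin{bmatrix}\xi_1+\mu\xi_3&\xi_2&\mu\xi_1\\ \xi_2&\mu\xi_3-\xi_1&-\mu\xi_2\\0&0&1\end{bmatrix}.$$
As $\det B=-q$, we obtain (2.1). At $\xi=(0,\mu,1)$ we have $q=0$, and the first two rows $(\mu,\mu,0)$ and $(\mu,\mu,-\mu^2)$ of $B$ are independent. So $\Gamma-I$ has rank two there. ∎

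## 4. Reduction to the oscillatory integral estimate

The function $\mathcal D_C$ is bounded, so we take $|t|\geq1$. Fix a unit vector $\xi^0$, rotate so that $\xi^0=(0,0,1)$, and write $\xi=r(\eta,1)$. By homogeneity, the part of the kernel coming from a conic neighborhood of $\xi^0$ is an integral over $r\sim1$ of $r^2e^{irx_3}\,\mathbb I(rt;-(x_1,x_2)/t)$, where
$$\boxed{\ \mathbb I(t;w)=\int_{\mathbb R^2}e^{it(\Omega(\eta,1)-w\cdot\eta)}\chi(\eta)\,d\eta\ }\tag{4.1}$$
and the cut-off $\chi$ depends smoothly on $r$. By compactness of the sphere, it suffices to bound $\sup_w|\mathbb I(t;w)|$ for each $\xi^0$, with $\chi$ supported in as small a neighborhood of $0$ as we wish.

Near $\eta=0$, an analytic orthogonal matrix $O(\eta)$ brings $\Omega(\eta,1)$ to block diagonal form, with one block for each distinct eigenvalue of $\Omega(\xi^0)$. We estimate the blocks separately. If $\omega_0$ is one of these eigenvalues and $v=(w_0,\omega_0)$, then
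$$H_v(p,\xi)=\tilde p\cdot\big(O^{\mathrm T}\Omega O-v\cdot\xi\big)\tilde p,\qquad \tilde p=O^{\mathrm T}(\Omega+v\cdot\xi)^{1/2}p.\tag{4.2}$$
Hence the type of a singular point may be computed in the variables $([\tilde p],\eta)$.

**Lemma 4.1** (Simple eigenvalues). *Let the eigenvalue $\omega$ be simple at $\xi^0$, with eigenvector $p^0$. Put $v=\nabla\omega(\xi^0)$ and $\phi(\eta)=\omega(\eta,1)-v\cdot(\eta,1)$.*

*(i) The point $(p^0,\xi^0)$ is singular for $H_v$. It is of type $A_k$ if and only if $\phi$ is.*

*(ii) In that case, the contribution of $\omega$ to (4.1) is $O(|t|^{-\frac12-\frac1{k+1}})$.*

*(iii) For large $|t|$, we have $\mathcal D_C(t)\gtrsim|t|^{-3/4}$ if $\phi$ is of type $A_3$, and $\mathcal D_C(t)\gtrsim|t|^{-1/3}$ if $\phi=y_1^3$ in some local coordinates.*

By homogeneity, these conditions on $\phi$ can be checked on any plane transversal to the ray through $\xi^0$. Part (ii) is classical [8].

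*Proof.* By Euler's identity, $v=(w_0,\omega(\xi^0))$. In the chart $\tilde p=(1,y)$, (4.2) is $\phi(\eta)$ plus a nondegenerate quadratic form in $y$. This gives (i).

For $w$ near $w_0$, the Morse lemma with parameters brings the phase to the form $G_w(x)\pm y^2$ with $|G_w^{(k+1)}|\gtrsim1$. We apply (A.1) in $y$ and then in $x$. For all other $w$, the phase is non-stationary on a small support. This gives (ii).

For (iii), let $m(\xi)=m_1(r)m_2(\eta)\geq0$ be a bump function near $\xi^0$, and let $\Pi$ be the eigenprojection. The multiplier $m\Pi$ has an integrable kernel. Taking the trace of the kernel of $e^{it\Omega(D)}P_1(m\Pi)(D)$ at $x=-tv$, we get
$$\mathcal D_C(t)\gtrsim\Big|\int r^2m_1(r)\int e^{itr\phi(\eta)}m_2(\eta)\,d\eta\,dr\Big|.$$
Use coordinates in which $\phi=\pm y_1^4\pm y_2^2$ or $\phi=y_1^3$, and choose $m_2\,d\eta$ to be a product measure in $y$. As $t\to+\infty$, the inner integral is $(c+o(1))(tr)^{-\sigma}$ with $c\ne0$, where $\sigma=\frac34$ or $\frac13$ respectively. Negative times follow by conjugation. ∎

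## 5. Oscillatory integral localized at a conical axis

We follow the scheme of [10, Section 5]. After blowing up the vertex, we find the curve on which the phase is stationary in the angle, and we use the radial oscillation along that curve. The radius is allowed to be negative, so that both sheets are treated together.

### 5.1. The estimate after blow-up

Let $\zeta\mapsto\eta(\zeta)$ be a local diffeomorphism of $\mathbb R^2$ fixing $0$. Let $\phi(\rho,\theta)$ be smooth for small $|\rho|$ and $\theta\in\mathbb R/2\pi\mathbb Z$, with
$$\phi=\rho(\kappa+c\cdot n_\theta)+O(\rho^2),\qquad\kappa\ne0.$$
Write
$$\Psi_w=\phi-w\cdot\eta(\rho n_\theta)=\rho F_w(\rho,\theta).$$
Then $F_w$ is smooth, and $F_w(0,\theta)=\kappa+z(w)\cdot n_\theta$ with $z(w)=c-d\eta(0)^{\mathrm T}w$.

We call $(w_0,\theta_0)$ *stationary* if $z(w_0)=-\kappa n_{\theta_0}$. In that case $F_{w_0}(0,\theta)=\kappa(1-\cos(\theta-\theta_0))$. So for $(\rho,w)$ near $(0,w_0)$, the equation $\partial_\theta F_w=0$ has a smooth solution $\theta=\gamma_w(\rho)$ near $\theta_0$. The *radial phase* is
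$$G_w(\rho)=\rho F_w(\rho,\gamma_w(\rho)).$$

**Proposition 5.1.** *Suppose that at every stationary pair, $G_{w_0}^{(j)}(0)\neq0$ for some $2\le j\le k+1$. If $\delta$ is small and $a$ is smooth and supported in $|\rho|<\delta$, then*
$$\sup_w\Big|\iint e^{it\Psi_w}a(\rho,\theta)|\rho|\,d\theta\,d\rho\Big|\lesssim|t|^{-\frac12-\frac1{k+1}}.$$

*Proof.* We treat $\rho>0$; the other half is the same. By compactness and a partition of unity in $\theta$, we may assume either that $|w|$ is large or that $(w,\theta)$ is close to a fixed pair $(w_0,\theta_0)$.

As functions of $\zeta=\rho n_\theta$,
$$\nabla\Psi_w=\kappa n_\theta+z(w)+O(\langle w\rangle\rho),\qquad|\nabla^2\Psi_w|\lesssim\langle w\rangle/\rho,\qquad|\nabla a|\lesssim1/\rho.$$
If $|w|$ is large or the pair is not stationary, then $|\nabla\Psi_w|\gtrsim\langle w\rangle$. We integrate by parts once on $\{|\zeta|>\rho_1\}$ and let $\rho_1\to0$. The boundary term tends to zero, and we are left with $|t|^{-1}\int_{|\zeta|<\delta}|\zeta|^{-1}d\zeta\lesssim|t|^{-1}$.

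Near a stationary pair, the Morse lemma with parameters gives a new angular variable $y$ with $\Psi_w=G_w(\rho)\pm\rho y^2$. The integral becomes
$$\int_0^\delta e^{itG_w(\rho)}\mathcal A(\rho)\,d\rho,\qquad\mathcal A(\rho)=\rho\int e^{\pm it\rho y^2}\tilde a(\rho,y)\,dy,$$
where $\tilde a$ is smooth and compactly supported, uniformly in $w$. The operators $\rho\partial_\rho$ and $\frac12y\partial_y$ agree on $e^{\pm it\rho y^2}$. Therefore
$$\mathcal A'(\rho)=\int e^{\pm it\rho y^2}\Big(\tilde a+\rho\partial_\rho\tilde a-\tfrac12\partial_y(y\tilde a)\Big)dy=O\big((|t|\rho)^{-1/2}\big)$$
by (A.1), and $\int_0^\delta|\mathcal A'|\lesssim|t|^{-1/2}$. By continuity $|G_w^{(j)}|\gtrsim1$, so a second use of (A.1) finishes the proof. ∎

### 5.2. Proof of the upper bound in Theorem 2.2 (ii)

Simple eigenvalues are covered by Theorem 2.1 (i) and Lemma 4.1. Let $\omega_0$ be a conical eigenvalue at $\xi^0$. Its block has the form
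$$fI+Z(\zeta),\qquad Z(\zeta)=\begin{bmatrix}\zeta_1&\zeta_2\\\zeta_2&-\zeta_1\end{bmatrix},$$
with $f$ and $\zeta$ analytic in $\eta$. The derivative of the block at $0$ is the compression of $d\Gamma/(2\omega_0)$ to the eigenplane. Since the axis is conical, $\zeta$ is a local coordinate system.

At $\zeta=\rho n_\theta$, the number $f+\rho$ is an eigenvalue of the block, with smooth projection $\frac12(I+Z(n_\theta))$. The two signs of $\rho$ give the two sheets. The block therefore contributes an integral as in Proposition 5.1, with $\phi=f(\rho n_\theta)-\omega_0+\rho$ and $\kappa=1$.

It remains to identify the radial phase. Let $(w_0,\theta_0)$ be stationary. Put $v=(w_0,\omega_0)$ and $h(\zeta)=f(\zeta)-\omega_0-w_0\cdot\eta(\zeta)$, so that $\nabla h(0)=-n_{\theta_0}$. In the chart $\tilde p=(\cos\frac\theta2,\sin\frac\theta2,y)$, (4.2) equals $h(\zeta)+\zeta\cdot n_\theta$ plus a nonvanishing multiple of $y^2$. Dropping that term and substituting $\zeta=\rho n_\theta+sn_\theta^\perp$, we obtain
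$$\Phi(\rho,s,\theta)=\rho+h(\rho n_\theta+sn_\theta^\perp).$$
The point $(0,0,\theta_0)$ is critical with value zero, so it is of type $A_k$ with $k\le3$ by Theorem 2.1 (i).

At this point $\Phi_{\theta\theta}=0$ and $\Phi_{s\theta}=1$, so $(s,\theta)$ can be eliminated. On $s=0$ we have $\Phi_s=\partial_\theta F_{w_0}$ and $\Phi_\theta=\rho\,\partial_\theta F_{w_0}$. Both vanish at $\theta=\gamma_{w_0}(\rho)$. Hence the reduced function of $\Phi$ is exactly $G_{w_0}$, and Proposition 5.1 applies with $k=3$. ∎

## 6. Oscillatory integrals for a nearly isotropic cubic crystal

We prove Theorem 2.2 (iii). The expansions below are uniform as $d\to0$. We first fix small neighborhoods of the acoustic axes, and then take $d$ small.

The eigenvalue near $\sqrt{1+b}\,|\xi|$ is simple and everywhere of type $A_1$. On the complementary invariant plane, $\Omega=|\xi|I+d\,N(\xi,d)$ with $N$ analytic. Moreover, $2|\xi|N(\xi,0)$ is the compression of $\operatorname{diag}(\xi_j^2)$ to $\xi^\perp$. The two shear branches are thus
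$$\omega_\pm=|\xi|+d\,f\pm|d|\sqrt g,\qquad f=\tfrac12\operatorname{tr}N,\quad g=f^2-\det N.$$
The compression has trace $2|\xi|^{-2}\sum_{i<j}\xi_i^2\xi_j^2$ and determinant $3|\xi|^{-2}\xi_1^2\xi_2^2\xi_3^2$. It follows that
$$g(\xi,0)=\frac1{8|\xi|^6}\sum_{\rm cyclic}\xi_k^4(\xi_i^2-\xi_j^2)^2.\tag{6.1}$$
This vanishes only on the three coordinate axes and the four diagonals. Away from them, $\omega_\pm$ are small smooth perturbations of $|\xi|$, and hence of type $A_1$.

### 6.1. The coordinate axes

Let $\xi=(\eta,1)$. The compression of $\Gamma(\eta,1)$ to the eigenplane $\{p_3=0\}$ of $\Gamma(0,1)$ is $I+O(|\eta|^2)$. Hence $N-fI=O(|\eta|^2)$ for every $d$. Together with (6.1), this gives $g\sim|\eta|^4$.

Consequently $|\partial^\alpha\sqrt g|\lesssim|\eta|^{2-|\alpha|}$, and the eigenprojections have derivatives $O(|\eta|^{-|\alpha|})$. In particular,
$$\nabla_\eta^2\omega_\pm=I+O(|\eta|^2+|d|).$$
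By rescaling and (A.2), the annulus $|\eta|\sim2^{-j}$ contributes $O(\min(4^{-j},|t|^{-1}))$ to (4.1). The sum over $j$ is $O(|t|^{-1}\log(2+|t|))$.

### 6.2. The diagonals

For $\xi=(1,1,1)+x$ with $x_1+x_2+x_3=0$, the sum in (6.1) equals
$$\sum_{\rm cyclic}(2+3x_k-x_k^3)^2(x_i-x_j)^2=12|x|^2-108x_1x_2x_3+O(|x|^4).\tag{6.2}$$
The cubic term is the same threefold warping that appears at the Dirac point in [10].

Now write $\xi=3^{-1/2}(1,1,1)+\eta$, with $\eta=\rho n_\theta$ in the orthogonal plane. The eigenvalue is double at $\eta=0$ for every $d$. By permutation symmetry, for a suitable origin of $\theta$,
$$f=f_0+f_2\rho^2+O(\rho^3),\qquad g=g_2\rho^2+g_3\rho^3\cos3\theta+O(\rho^4).$$
By (6.2), $g_2\sim1$ and $|g_3|\sim1$. Put $\epsilon=|d|\sqrt{g_2}$, and let $\rho>0$ parametrize $\omega_-$ and $\rho<0$ parametrize $\omega_+$. Up to a constant, both sheets are given by
$$\phi=\sqrt{1+\rho^2}-1-\epsilon\rho+\epsilon\rho^2\psi(\rho,\theta),\qquad\psi(0,\theta)=\alpha+\beta\cos3\theta.$$
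Here $\psi$ has bounded derivatives, and $\beta=-g_3/(2g_2)$ has a nonzero limit as $d\to0$. The eigenprojections are smooth in $(\rho,\theta)$, because $(N-fI)/\rho$ is smooth and nonzero.

At every stationary pair, $G_{w_0}''(0)=\phi_{\rho\rho}(0,\theta_0)=1+O(\epsilon)$. By Proposition 5.1, a neighborhood of the vertex contributes $O(|t|^{-1})$.

For $\rho\ne0$, the Hessian of $\phi$ in the polar frame is
$$\begin{bmatrix}1+O(\rho^2+\epsilon)&O(\epsilon)\\O(\epsilon)&1-\epsilon/\rho+O(\rho^2+\epsilon)\end{bmatrix}.$$
It can degenerate only where $\rho=\epsilon+O(\epsilon^2)$, and there $\nabla_\eta\phi=O(\epsilon^2)$. We therefore set $\rho=\epsilon s$ and $w=\epsilon^2y$ with $|y|\lesssim1$. Up to a constant,
$$\epsilon^{-2}(\phi-w\cdot\eta)=\tfrac12(s-1)^2+\epsilon\big(s^2\psi(0,\theta)-s\,y\cdot n_\theta\big)+O(\epsilon^2).$$
Eliminating $s$ leaves a constant plus $\epsilon G$, where
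$$G(\theta,y)=\beta\cos3\theta-y\cdot n_\theta+O(\epsilon).$$
These error bounds hold for all derivatives. Writing primes for $\partial_\theta$, we have
$$G'+G'''=24\beta\sin3\theta+O(\epsilon),\qquad G''+G''''=72\beta\cos3\theta+O(\epsilon).$$
The first four derivatives of $G$ never vanish together. So every point with $\rho\neq0$ is of type $A_k$ with $k\le3$, and Lemma 4.1 (ii) completes the upper bound.

### 6.3. Sharpness

In the limit $d\to0$, the system $G'=G''=G'''=0$ has the solution $\theta=0$, $y=(9\beta,0)$. Its Jacobian in $(\theta,y_1,y_2)$ has columns
$$(0,0,72\beta),\qquad(0,1,0),\qquad(-1,0,1),$$
and is invertible. By the implicit function theorem, there is an $A_3$ point for every small $d\neq0$. Lemma 4.1 (iii) gives the lower bound in Theorem 2.2 (iii).

Fix such a crystal with $b=1$, so that its tensor is positive definite. The eigenvalue is simple at the $A_3$ point, so the reduced function depends smoothly on $C\in\mathbb R^{21}$. The implicit function theorem then gives an $A_3$ point for all nearby $C$. Removing $\mathcal Z$ from this neighborhood yields the open set in Theorem 2.2 (ii). ∎

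## 7. Oscillatory integral for an arbitrary medium

The slowness surface $\{\det(\Gamma(\xi)-I)=0\}$ is a bounded sextic, so it has contact of order at most six with every line. This alone suggests the rate $|t|^{-1/6}$. The following lemma doubles the exponent. It rests on the classical formula for the area swept by tangent segments.

### 7.1. An area bound

**Lemma 7.1.** *Let $Q$ be a real polynomial of degree at most $m$ on $\mathbb R^2$, with $0$ as a regular value and $\{Q\le0\}$ compact. If $E=\{Q<0\}$ contains no segment longer than $L$, then $|E|\le5m^2L^2$.*

*Proof.* Let $Y=\{Q=0\}$, with curvature $K$. For almost every $\theta$, the points of $Y$ with tangent parallel to $n_\theta$ are nondegenerate solutions of $Q=n_\theta\cdot\nabla Q=0$. By Bézout's theorem there are at most $m^2$ of them. Hence $\int_Y|K|\,ds\le\pi m^2$.

A closed curve has total absolute curvature at least $2\pi$, so $Y$ has at most $m^2/2$ components. Each of them bounds exactly one component of $E$. Thus $E$ also has at most $m^2/2$ components.

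Parametrize $Y$ by arclength $\gamma(s)$, and let
$$E_1=\{\gamma(s)+r\gamma'(s):|r|\le L\}.$$
The Jacobian of this parametrization is $|rK|$, so $|E_1|\le\pi m^2L^2$.

Let $z\in E\setminus E_1$. The ray from $z$ in direction $n_\theta$ first meets $Y$ at a distance $r(\theta)\le L$. It does so transversally, because $z\notin E_1$. Therefore $r$ is continuous, and
$$\{z+\rho n_\theta:0\le\rho<r(\theta)\}$$
is a connected open subset of $E$ with boundary in $Y$. It is thus the whole component of $z$, and it has area at most $\pi L^2$. We conclude that $|E\setminus E_1|\le\frac\pi2m^2L^2$. ∎

**Lemma 7.2.** *In every medium, uniformly in $v\in\mathbb R^3$ and $0<\epsilon\le1$,*
$$\big|\{|\eta|\le1:|\omega_j(\eta,1)-v\cdot(\eta,1)|\le\epsilon\}\big|\lesssim\epsilon^{1/3}.$$

*Proof.* If $|(v_1,v_2)|\geq1+\operatorname{Lip}\omega_j$, monotonicity along that direction gives the bound $O(\epsilon)$. Otherwise the set is empty unless $|v|\lesssim1$, which we now assume. Let
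$$\Delta(\xi)=\det\big(\Gamma(\xi)-(v\cdot\xi)^2I\big)=\prod_{i=1}^3\big(\omega_i(\xi)^2-(v\cdot\xi)^2\big).$$
On the set in question, $|\Delta(\eta,1)|\le\epsilon'$ for some $\epsilon'\sim\epsilon$. The set is therefore contained in
$$E=\{\eta:\Delta(\eta,1)^2+\epsilon'^2|\eta|^2<\epsilon'^2R^2\}.$$
By Sard's theorem we may choose $R\in[2,3]$ so that Lemma 7.1 applies, with $m=12$.

On $E$ we have $|\eta|\le3$ and $|\Delta|\le3\epsilon'$. Suppose that $E$ contains the segment $\eta_0+sn_\theta$, $0\le s\le L$. By Lagrange interpolation, the sextic $s\mapsto\Delta(\eta_0+sn_\theta,1)$ has coefficients $O(\epsilon L^{-6})$. By homogeneity, $|\Delta(\xi)|\lesssim\epsilon L^{-6}$ for all unit vectors in the plane spanned by $(\eta_0,1)$ and $(n_\theta,0)$.

That plane contains a unit vector with $v\cdot\xi=0$, and there $\Delta(\xi)=\det\Gamma(\xi)\gtrsim1$. Hence $L\lesssim\epsilon^{1/6}$, and Lemma 7.1 gives $|E|\lesssim\epsilon^{1/3}$. ∎

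### 7.2. Proof of Theorem 2.2 (i)

Let $\Pi_j$ be the spectral projection of $\omega_j$ divided by its multiplicity, so that $e^{it\Omega}=\sum_je^{it\omega_j}\Pi_j$. Both $\omega_j$ and $\Pi_j$ are semi-algebraic, and $\|\Pi_j\|\le1$.

Take $\chi$ in (4.1) supported in the unit disk, and write
$$\chi(\eta)=\int\partial_1\partial_2\chi(y)\,\mathbf 1_{\{\eta_1>y_1,\,\eta_2>y_2\}}\,dy.$$
We apply Proposition A.1 with parameters $(t,w,y)$ and phase $t(\omega_j(\eta,1)-w\cdot\eta)$. The amplitude is an entry of $\Pi_j$ times this indicator function. Lemma 7.2 with $\epsilon=1/|t|$ then gives $\sup_w|\mathbb I(t;w)|\lesssim|t|^{-1/3}$.

For $C_\mu$, let $\omega$ be the simple eigenvalue equal to $1$ at $(0,\mu,1)$. By (2.1), near that point
$$\omega(\eta,1)-1=c(\eta)(|\eta|^2-\mu^2)^3,$$
with $c$ smooth and nonzero. The function $y_1=c^{1/3}(|\eta|^2-\mu^2)$ is a local coordinate, and Lemma 4.1 (iii) gives the lower bound. ∎

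## 8. Nonlinear application: Proof of Theorem 2.5

We combine energy and decay estimates in the manner of Klainerman and Ponce [13], and we allow the highest norm to grow slowly. By time reversal, we take $t\geq0$.

Local existence, uniqueness and continuation are classical [11]. While $\|U\|_{L^\infty}$ is small, the usual energy $\mathcal E\sim\|U\|_{H^{54}}^2$ satisfies
$$\mathcal E'\lesssim\|U\|_{W^{1,\infty}}^2\,\mathcal E,\tag{8.1}$$
by the Moser inequalities and $W''(F)=O(|F|^2)$; see [17].

The entries of $S(t)$ are sums of products of $e^{\pm it\Omega(D)}$ with smooth multipliers of degree zero. Scaling, interpolation with $L^2$ and dyadic summation give
$$\|S(t)f\|_{L^\infty}\lesssim\langle t\rangle^{-3/4}\|f\|_{W^{4,1}},\qquad\|S(t)f\|_{L^4}\lesssim\langle t\rangle^{-3/8}\|f\|_{W^{2,4/3}}.\tag{8.2}$$
On an interval of existence $[0,T]$, suppose that
$$X=\sup_{t\le T}\Big(\langle t\rangle^{-1/100}\|U\|_{H^{54}}+\|U\|_{H^6}+\langle t\rangle^{3/8}\|U\|_{W^{3,4}}+\langle t\rangle^{1/2}\|U\|_{W^{1,\infty}}\Big)$$
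is small. By (8.1), $\|U\|_{H^{54}}\lesssim\epsilon\langle t\rangle^{O(X^2)}\lesssim\epsilon\langle t\rangle^{1/100}$.

Let $\mathcal N=W'(\nabla u)$. Each derivative of $\mathcal N$ of order at most 8 is bounded by products of at least three derivatives of $U$. All but the three highest factors carry at most two derivatives, and are bounded by $\|U\|_{H^6}$. If the total order is at most 6, all but the highest factor carry at most three derivatives. Using also
$$\|U\|_{W^{8,4}}\lesssim\|U\|_{W^{3,4}}^{9/10}\|U\|_{H^{54}}^{1/10},$$
we obtain
$$\|\mathcal N\|_{W^{8,4/3}}\lesssim\|U\|_{W^{8,4}}^3\lesssim X^3\langle t\rangle^{-1.009},\tag{8.3}$$
$$\|\mathcal N\|_{W^{6,1}}\lesssim\|U\|_{W^{3,4}}^2\|U\|_{H^6}\lesssim X^3\langle t\rangle^{-3/4}.\tag{8.4}$$

We insert these bounds into Duhamel's formula with source $(\operatorname{div}\mathcal N,0)$. The integrable bound (8.3) controls the $W^{3,4}$ part of $X$ through (8.2), and the $H^6$ part through $W^{8,4/3}\subset H^7$. The bound (8.4) controls the $W^{1,\infty}$ part, because
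$$\int_0^t\langle t-s\rangle^{-3/4}\langle s\rangle^{-3/4}ds\lesssim\langle t\rangle^{-1/2}.$$
This last step needs the full exponent $3/4$.

Thus $X\lesssim\epsilon+X^3$, and a continuity argument gives a global solution with $X\lesssim\epsilon$. Finally, $\operatorname{div}\mathcal N\in L^1_tH^6$ by (8.3), which proves scattering. ∎

## Appendix A. Oscillatory integral estimates used above

The first two estimates are in [19, Chapter VIII]. If $j\ge2$, $|G^{(j)}|\ge c>0$ on an interval, and $\mathcal A$ vanishes at an endpoint, then
$$\Big|\int e^{itG}\mathcal A\Big|\lesssim_{j,c}|t|^{-1/j}\int|\mathcal A'|.\tag{A.1}$$
If $|\det\nabla^2\phi|\ge c>0$ on the support of $a\in C_c^\infty(\mathbb R^2)$, then
$$\sup_w\Big|\int e^{it(\phi-w\cdot\eta)}a\,d\eta\Big|\lesssim|t|^{-1}.\tag{A.2}$$
The constant depends only on $c$, the support, and finitely many derivatives of $a$ and $\nabla^2\phi$.

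The next statement is the stationary set estimate of [3] with an amplitude included. We repeat the argument given there.

**Proposition A.1.** *Let $\Phi_\lambda(\eta)$ and $a_\lambda(\eta)$ be bounded real functions on the unit disk, jointly semi-algebraic in $(\lambda,\eta)$, with $|a_\lambda|\le1$. Then, uniformly in $\lambda$,*
$$\Big|\int e^{i\Phi_\lambda}a_\lambda\,d\eta\Big|\lesssim\sup_{s\in\mathbb R}\big|\{\eta:|\Phi_\lambda(\eta)-s|\le1\}\big|.$$

*Proof.* Splitting into positive and negative parts, we may assume $a_\lambda\ge0$. Set
$$M_\lambda(s)=\int_{\{|\Phi_\lambda-s|\le1\}}a_\lambda\,d\eta.$$
By Fubini's theorem,
$$\int e^{is}M_\lambda(s)\,ds=2\sin1\int e^{i\Phi_\lambda}a_\lambda\,d\eta.$$
The number $M_\lambda(s)$ is the volume of a fiber in a semi-algebraic family. By [5] it is, as a function of $(\lambda,s)$, definable in the structure $\mathbb R_{\rm an,exp}$, which is o-minimal [6]. Hence the line splits into a number of intervals, bounded independently of $\lambda$, on each of which $M_\lambda$ is monotone. Each interval contributes $O(\sup M_\lambda)$. ∎
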